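\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\D{\mathcal{D}}
\def\W{\mathcal{W}}
\def\K{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\h{\mathfrak{h}}
\def\HH{\mathsf{H}}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\Av}{Av}

\title{An analogue of the Jarn\'ik--Besicovitch theorem for overlapping self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Jarn\'ik--Besicovitch theorem computes the Hausdorff dimension of the set of well approximable numbers from a volume sum. Baker introduced analogous sets for iterated function systems (IFSs), and asked whether exact overlaps are the only reason why volume sums can fail to predict their size. We show that, at the level of Hausdorff dimension, the answer is yes for every rational IFS on the line with two multiplicatively independent contraction ratios. We prove the predicted dimension formula for every centre and every rate of approximation. No parameters are excluded, and the similarity dimension may exceed one.

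In that case the problem lives at scales exponentially smaller than the cylinder sets. We show that the orbits of the IFS are spread out all the way down to their mean spacing. The proof rests on an entropy inequality which replaces sums of digits by arithmetic progressions, to which the subspace theorem applies.
\end{abstract}

\section{Introduction}

An \emph{iterated function system} (IFS) is a finite family $\Phi=\{\phi_i\}_{i\in\D}$ of contractions. Its \emph{attractor} is the unique non-empty compact set with $X=\bigcup_i\phi_i(X)$. For a word $I=(i_1,\ldots,i_n)$ in $\D^*:=\bigcup_{n\geq1}\D^n$ we write $|I|=n$, $\phi_I=\phi_{i_1}\circ\cdots\circ\phi_{i_n}$ and $X_I=\phi_I(X)$. We say that $\Phi$ has an \emph{exact overlap} if $\phi_I=\phi_J$ for two distinct words of the same length. A recurring theme in fractal geometry is that an IFS without exact overlaps should behave as a naive count of words predicts. This paper concerns an instance of that principle which comes from metric number theory. Its model is the following classical result.

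\begin{thm}[Jarn\'ik, Besicovitch]
For $\tau\geq2$, the set of $x\in\R$ with $|x-p/q|\leq q^{-\tau}$ for infinitely many $(p,q)\in\Z\times\N$ has Hausdorff dimension $2/\tau$.
\end{thm}

Baker \cite{Bak} proposed to measure how much an IFS overlaps by letting the images of a point $z\in X$ play the role of the rationals. For $\Psi:\D^*\to\R_{\geq0}$ let
$$W(\Psi,z):=\{x\in X:|x-\phi_I(z)|\leq\Psi(I)\text{ for infinitely many }I\in\D^*\}.$$
He proved a Khintchine theorem for these sets under the open set condition, showed that an exact overlap makes it fail, and asked whether there is any other obstruction \cite[Section 6, Question 1]{Bak}. The dimension of $W(\Psi,z)$ predicted by volume sums is governed by
$$s(\Psi):=\inf\Big\{s>0:\sum_{I\in\D^*}\Psi(I)^s<\infty\Big\}.$$

\noindent\textbf{Notation.} We use $O$, $o$ and $\asymp$ in the usual way, and $v_p$ is the $p$-adic valuation. $H$ denotes Shannon entropy, and is only applied to random variables with finitely many values. The \emph{information function} of a random variable is minus the logarithm of the probability of the value it takes.

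\subsection{Rational iterated function systems}
We call $\Phi$ \emph{rational} if $\phi_i(x)=r_ix+t_i$ on $\R$, with $r_i,t_i\in\Q$ and $0<|r_i|<1$. We call it \emph{incommensurable} if $\log|r_i|/\log|r_j|\notin\Q$ for some $i,j$. Put $r_I=r_{i_1}\cdots r_{i_n}$. The \emph{similarity dimension} $\dim_S(X)$ is the solution of $\sum|r_i|^s=1$. Hochman \cite{Hoc} proved that a rational IFS without exact overlaps has $\dim_H(X)=\min\{1,\dim_S(X)\}$.

The dimension of $W(\Psi,z)$ is known under the open set condition \cite{Bak,AB}. Daviaud \cite{Dav} treated overlapping systems with $\dim_H(X)=\dim_S(X)$, which on the line requires $\dim_S(X)\leq1$.

When $\dim_S(X)>1$ the nature of the problem changes. The mean spacing of the points $\phi_I(z)$ is then exponentially smaller than the cylinders $X_I$, and one has to rule out clustering at the scales in between. The proofs of the exact overlaps conjecture \cite{OAI,KK} and the recent results on absolute continuity \cite{CFMZ} give information at the scale of the cylinders, and do not address this. Khintchine and Jarn\'ik type theorems in this regime have been obtained for almost every member of a parameterised family \cite{PR,Bak3,BK}; see also \cite{BS} on spacings. For individual systems they are known in special cases where the spacing can be controlled directly, such as Garsia numbers \cite{Bak2} and a family of four maps with ratio $1/2$ \cite{Bak3}.

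\subsection{Statement of results}
Our main result is a dimension formula with no restriction on $\dim_S(X)$.

\begin{thm}\label{main}
Let $\Phi$ be an incommensurable rational IFS without exact overlaps. Let $t\geq1$, let $\theta:\N\to\R_{\geq0}$ be bounded, and put $\Psi(I)=\Diam(X_I)^t\,\theta(|I|)$. Then for every $z\in X$,
$$\dim_H(W(\Psi,z))=\min\{1,s(\Psi)\}.$$
In particular, for $\theta\equiv1$ the dimension is $\min\{1,\dim_S(X)/t\}$.
\end{thm}

No monotonicity is assumed of $\theta$. For this class of systems we obtain the converse to the dimension drop in \cite[Theorem 6.1]{Bak}.

\begin{cor}\label{equiv}
Let $\Phi$ be an incommensurable rational IFS whose attractor is not a point. The following are equivalent.
\begin{enumerate}
\item $\Phi$ has no exact overlap.
\item Whenever $\theta$ is decreasing and $\Psi(I)=\Diam(X_I)^{\dim_S(X)/\dim_H(X)}\theta(|I|)$ satisfies $\sum_I\Psi(I)^{\dim_H(X)}=\infty$, we have $\dim_H(W(\Psi,z))=\dim_H(X)$ for all $z\in X$.
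\end{enumerate}
\end{cor}

Both results follow from a theorem on the spacing of orbits.

\begin{thm}\label{spacing}
Let $\Phi$ be as in Theorem \ref{main}. Let $(p_i)_{i\in\D}$ be a positive probability vector, and put $\h=-\sum p_i\log p_i$ and $\chi=-\sum p_i\log|r_i|$. There are sets $\W_n\subset\D^n$ such that:
\begin{enumerate}
\item all $I\in\W_n$ have the same ratio $r_I$, and $|r_I|=e^{-\chi n+o(n)}$;
\item $\#\W_n=e^{\h n+o(n)}$;
\item $|\phi_I(0)-\phi_J(0)|\geq e^{-\max\{\h,\chi\}n-o(n)}$ for all distinct $I,J\in\W_n$.
\end{enumerate}
\end{thm}

The new case is $\h>\chi$. There the exponent in statement 3 is optimal, because the points lie in a bounded interval.

\begin{remark}
When $\mathcal{H}^{\dim_H(X)}(X)>0$, Baker's notion of approximation regularity asks for full measure. We prove full dimension only.
\end{remark}

\begin{remark}
The main new tool is Proposition \ref{compare}. Its proof adapts several known ideas. Averaging a Marstrand type estimate over scales comes from Peres and Shmerkin \cite{PS} and Hochman and Shmerkin \cite{HS}. Rotating by powers of a $p$-adic unit goes back to Host \cite{Host}. Lemma \ref{proj} is a $p$-adic form of Hochman's theorem, and its proof follows the ideas of \cite{Hoc,LMP}. Lemma \ref{stable} is a finitary counterpart of the product structure of conditional measures found by Einsiedler and Katok \cite{EK}. The one deep result we use as a black box is Theorem \ref{evertse}, a consequence of the subspace theorem.
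\end{remark}

Section \ref{examples} contains examples. We prove Theorem \ref{spacing} in Section \ref{proof1}, and deduce Theorem \ref{main} and Corollary \ref{equiv} in Section \ref{proof2}. Section \ref{further} lists some open questions.

\section{Examples}\label{examples}
\begin{example}\label{two}
Let $r_1,r_2\in(0,1)$ be multiplicatively independent rationals whose denominators share a prime $p$. Then $\{r_1x,\,r_2x+1\}$ has no exact overlap. Otherwise, after cancelling a common suffix, we would have $\phi_I=\phi_J$ with $I$ ending in $2$ and $J$ ending in $1$. But then
$$v_p(\phi_I(0))=v_p(r_I/r_2)<v_p(r_J/r_1r_2)\leq v_p(\phi_J(0)).$$
After an affine change of variable, Theorem \ref{main} therefore applies to any two similarities with these ratios and distinct fixed points.
\end{example}

\begin{example}
Take $r_1=3/5$ and $r_2=4/5$ in Example \ref{two}. Then $X=[0,5]$ and $\dim_S(X)=2$. For every $z\in[0,5]$ and $t\geq2$,
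$$\dim_H\{x:|x-\phi_I(z)|\leq r_I^t\text{ for infinitely many }I\}=2/t.$$
With weights $(9/25,16/25)$, Theorem \ref{spacing} produces about $1.92^n$ points at mutual distance at least about $1.92^{-n}$. Their cylinders have length about $1.39^{-n}$, while clearing denominators only gives a separation of $5^{-n}$.
\end{example}

\section{Proof of Theorem \ref{spacing}}\label{proof1}
\subsection{Preliminaries}
Until Section \ref{conclusion} we work with the following data. The rationals $\lambda,\rho\in(0,1)$ are multiplicatively independent, and $b$ is the denominator of $\lambda$. The finite set $A\subset\Z$ has at least two elements, and for each $n$ the sums $\sum_{j=1}^na_j\lambda^j$ with $a_j\in A$ are distinct. Implied constants may depend on $\lambda,\rho,A$. Put
$$h=\log\#A,\qquad\alpha=\frac{h}{\log b},\qquad B_n=\sum_{j=1}^n\xi_j\lambda^j,$$
where the $\xi_j$ are independent and uniform on $A$. As $B_n$ is bounded and lies in $b^{-n}\Z$, we have $\alpha\leq1$. Let $N_n$ be uniform on $b^{-n}\Z\cap[0,1)$.

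The next proposition says that a randomly dilated copy of $B_L$ adds as much entropy as the whole progression $N_L$ used with probability $\alpha$.

\begin{prop}\label{compare}
For every $\epsilon>0$ there is $T\in\N$ such that the following holds for all large $L$. For every $\Q$-valued random variable $U$ independent of $B_L$ and $N_L$,
\begin{equation}\label{key}
\frac1T\sum_{i=0}^{T-1}H(U+\rho^iB_L)\geq\alpha H(U+N_L)+(1-\alpha)H(U)-\epsilon L.
\end{equation}
\end{prop}

Write $b=\prod_{p\in\cP}p^{e_p}$ with all $e_p\geq1$. For $V\subset\cP$ let
$$b_V=\prod_{p\in V}p^{e_p},\qquad R_V=\{y\in\Q:v_p(y)\geq0\text{ for all }p\in V\},\qquad R=R_{\cP}.$$
The additive groups $\lambda^jR_V=b_V^{-j}R_V$ increase with $j$, and $\lambda^{j+k}R_V/\lambda^jR_V\cong\Z/b_V^k\Z$. For $x\in\Z^{\cP}$ let
$$G(x)=\{y\in\Q:v_p(y)\geq-x_p\text{ for all }p\in\cP\}.$$
Knowing $y\bmod G(x)$ is the same as knowing $y\bmod p^{-x_p}R_{\{p\}}$ for each $p$. We often use the following observation.
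\begin{itemize}
\item[$(*)$] Conditionally on the digits with index outside $(j,j+k]$, the variable $B_n$ is a constant plus $\lambda^j$ times a copy of $B_k$. In particular it is constant modulo $\lambda^{j+k}R$.
\end{itemize}
Let $h_V(n)=H(B_n\bmod R_V)$. By $(*)$ and the chain rule $h_V$ is superadditive, so $f(V):=\lim h_V(n)/n$ exists.

\subsection{The distribution of $B_n$ in residue classes}

\begin{lemma}\label{proj}
For every $V\subset\cP$ we have $f(V)=\min\{h,\log b_V\}$.
\end{lemma}
\begin{proof}
The upper bound is clear. We induct on $\#V$, the empty set being trivial. Suppose that $V\neq\emptyset$ and $f(V)<h$. For $p\in V$ we have $f(V\setminus\{p\})\leq f(V)<h$, so by induction $f(V\setminus\{p\})=\log b_{V\setminus\{p\}}$.

Fix $k$, let $m\to\infty$, and put $n=bm$. Write $B_{n+m}=B_n+B'$, where $B'$ is $\lambda^n$ times an independent copy of $B_m$. Put $G_j=\lambda^jR_V$. For $0\leq j\leq n-k$ define $a_j,g_j,s_j\geq0$ by
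\begin{align*}
a_j&=H(B_n\bmod G_j\mid B_n\bmod G_{j+k}),\\
a_j+g_j&=H(B_{n+m}\bmod G_j\mid B_n\bmod G_{j+k},\,B'\bmod G_{j+k}),\\
s_j&=H(B'\bmod G_{j+k-1}\mid B'\bmod G_{j+k}).
\end{align*}
The second entropy can only increase if we condition on $B_{n+m}\bmod G_{j+k}$ instead. Telescoping therefore gives
$$\sum_ja_j=kh_V(n)+O(k^2),\qquad\sum_j(a_j+g_j)\leq k\big(h_V(n+m)-h_V(m)\big).$$
So the mean of the $a_j$ tends to $kf(V)$, and the mean of the $g_j$ tends to $0$.

Two distinct values of $B_m$ differ by $w/b^m$, where $w$ is a non-zero integer of size $O(b^m)$. Since $2^b>b$, this integer is not divisible by $b_V^{n-k+1}$ when $m$ is large. Hence $B'\bmod G_{k-1}$ determines $B'$, and
$$\sum_js_j=mh-h_V(m)=m(h-f(V))+o(m).$$
Also $s_j\leq\log b$. It follows that there are $c>0$, independent of $k$, and a set of $\lceil cn\rceil$ indices on which $s_j\geq c$ and, uniformly, $g_j=o(1)$.

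Take such an index $j$, and condition on $B_n$ and $B'$ modulo $G_{j+k}$. Let $\nu$ be the conditional law of $B_n\bmod G_j$, and let $Z,Z'$ be conditionally independent copies of $B'\bmod G_j$. The number $g_j$ is the conditional mutual information between $B'\bmod G_j$ and $B_{n+m}\bmod G_j$. By Pinsker's inequality,
$$\E\|\nu(\cdot-Z)-\nu(\cdot-Z')\|_1=o(1).$$
The difference $Z-Z'$ lies in $G_{j+k}/G_j\cong\Z/b_V^k\Z$ and is independent of $\nu$. As $s_j\geq c$, it takes some value $w\not\equiv0\pmod{b_V}$ with probability bounded below in terms of $c$ and $k$. Thus $\E\|\nu-\nu(\cdot-w)\|_1=o(1)$. So in mean $\nu$ is $o(1)$-close to its average over the group generated by $w$.

For some $p\in V$ this group contains a $p$-group of order at least $p^{(k-1)e_p}$, which is killed by reduction modulo $\lambda^jR_{V\setminus\{p\}}$. Using $(*)$ we obtain
\begin{align*}
a_j&\geq(k-1)e_p\log p+H(B_n\bmod\lambda^jR_{V\setminus\{p\}}\mid B_n\bmod G_{j+k})-o(1)\\
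&\geq(k-1)e_p\log p+h_{V\setminus\{p\}}(k)-o(1).
\end{align*}
For the remaining indices, $(*)$ gives $a_j\geq h_V(k)$. Average over $j$, divide by $k$, and let $m\to\infty$ and then $k\to\infty$. This yields $f(V)\geq c\log b_V+(1-c)f(V)$, so $f(V)\geq\log b_V$.
\end{proof}

We need a pointwise version of this lemma. For disjoint $F,C\subset\cP$ with $C\neq\emptyset$ put
$$\beta(F,C)=\frac{f(F\cup C)-f(F)}{\log b_C}\in[0,1].$$

\begin{lemma}\label{frost}
Let $q=b_C^\ell$, and let $Z$ be the class of $\lambda^{-\ell}B_\ell$ in $R_C/qR_C=\Z/q\Z$. For $d\mid q$ let $\iota_d$ be the information function of $Z\bmod d$ conditioned on $B_\ell\bmod R_F$. Then, as $\ell\to\infty$,
$$\E\max_{d\mid q}\big(\beta(F,C)\log d-\iota_d\big)=o(\ell).$$
\end{lemma}
\begin{proof}
For $x\in\Z^{\cP}$ with $0\leq x_p\leq\ell e_p$, let $\iota(x)$ be the information function of $B_\ell\bmod G(x)$, and put
$$V(y)=\{p:x_p<ye_p\},\qquad\Omega(x)=\int_0^\ell\min\{h,\log b_{V(y)}\}\,dy.$$
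We claim that, uniformly in $x$,
\begin{equation}\label{aep}
\E|\iota(x)-\Omega(x)|=o(\ell).
\end{equation}
It suffices to show that $B_\ell\bmod G(x)$ has entropy at least $\Omega(x)-o(\ell)$ and takes $O(e^{\Omega(x)})$ values. Indeed, the information function $\iota$ of a variable with at most $M$ values satisfies $\E(\iota-\log M)_+\leq1$.

For both assertions we may assume that $e_p\mid x_p$ for all $p$. Let $0=n_0<n_1<\cdots$ list the numbers $0$, $\ell$ and $x_p/e_p$, and let $V_i$ be the value of $V(y)$ on $(n_i,n_{i+1})$. Apply the chain rule along the groups $G(x)+\lambda^{n_i}R$. By $(*)$ and Lemma \ref{proj}, the entropy is at least
$$\sum_ih_{V_i}(n_{i+1}-n_i)=\Omega(x)-o(\ell).$$
Next let $n$ be the first $n_i$ with $\log b_{V_i}\geq h$, or $n=\ell$ if there is none. There are $e^{h(\ell-n)}$ choices for the digits after the $n$th. The sum of the other terms lies in $\lambda^nR$, whose image modulo $G(x)$ has $\exp\int_0^n\log b_{V(y)}\,dy$ elements. This proves \eqref{aep}.

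For $d\mid q$ define $x^d$ by $x^d_p=0$ on $F$ and $x^d_p=\ell e_p-v_p(d)$ elsewhere. Then $\iota_d=\iota(x^d)-\iota(x^1)$. For $x=x^d$ and $0<y<\ell$ we have $F\subset V(y)\subset F\cup C$. Concavity of $\min\{h,\cdot\}$ gives
$$\Omega(x^d)-\Omega(x^1)\geq\beta(F,C)\int_0^\ell\log b_{V(y)\cap C}\,dy=\beta(F,C)\log d.$$
By \eqref{aep}, $\E(\beta(F,C)\log d-\iota_d)_+=o(\ell)$ uniformly in $d$.

To take the maximum, fix $\epsilon>0$. Only $O_\epsilon(1)$ divisors $d'$ of $q$ have all their exponents divisible by $\lceil\epsilon\ell\rceil$. Every $d\mid q$ is a multiple of such a $d'$ with $\log(d/d')=O(\epsilon\ell)$, and then $\iota_d\geq\iota_{d'}$. So the expected maximum is at most $O(\epsilon\ell)+o(\ell)$. It is non-negative because $\iota_1=0$.
\end{proof}

\subsection{Two consequences of multiplicative independence}
Put $\tau_p=v_p(\rho)/v_p(\lambda)$, and partition $\cP$ into \emph{classes} according to the value of $\tau_p$. For $(i,j)\in\Z^2$ we have
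$$\rho^i\lambda^jR=G(x(i,j)),\qquad\text{where }x(i,j)_p=e_p(j+i\tau_p).$$
For each class $C$ choose integers $i_C>0$ and $j_C$ such that $x(i_C,j_C)$ vanishes on $C$. Then $u_C=\rho^{i_C}\lambda^{j_C}$ is a unit at every prime in $C$, and $u_C\neq1$ by multiplicative independence. The first lemma is a Marstrand type estimate for multiplication by powers of $u_C$.

\begin{lemma}\label{hash}
Let $C$ be a class, $\ell\geq2$ and $q=b_C^\ell$, and let $K$ be the order of $u=u_C$ modulo $q$. Let $Y,Z$ be independent random variables in $\Z/q\Z$, and let $\iota_d$ be the information function of $Z\bmod d$. For every $\beta\in[0,1]$,
$$\frac1K\sum_{k=0}^{K-1}H(Y+u^kZ)\geq\beta\log q+(1-\beta)H(Y)-\E\max_{d\mid q}(\beta\log d-\iota_d)-O(\log\ell).$$
\end{lemma}
\begin{proof}
The integer part of the information function of $Y$ has mean at most $\log q$, and hence entropy $O(\log\ell)$. After conditioning on it, we may assume that $M:=\max_y\PP(Y=y)\leq e^{1-H(Y)}$.

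Since $u$ is a positive rational other than $1$, its order modulo $p^n$ is divisible by $p^{n-O(1)}$ for each $p\in C$. So there is $c\in(0,1)$ such that its order modulo any divisor $d$ of $q$ is at least $cd$. Let $k$ be uniform on $\{0,\ldots,K-1\}$, and let $Y',Z'$ be independent copies of $Y,Z$. If $\gcd(w,q)=d$, then $u^kw$ is uniform on at least $cq/d$ residues. Therefore
$$\PP(Y'-Y=u^kw)\leq\min\{M,d/(cq)\}\leq c^{-1}M^{1-\beta}(d/q)^\beta.$$
Consequently, for each fixed $z$,
$$\PP(Y'+u^kZ'=Y+u^kz)\leq c^{-1}M^{1-\beta}q^{-\beta}\sum_{d\mid q}d^\beta\,\PP(Z'\equiv z\bmod d).$$
By Jensen's inequality in the variables $k$ and $Y$, the mean entropy in the statement is at least
$$-\sum_z\PP(Z=z)\log\PP(Y'+u^kZ'=Y+u^kz).$$
As $q$ has $\ell^{O(1)}$ divisors, the lemma follows.
\end{proof}

Multiplication by $u_C$ rotates the primes in $C$, but it also changes the scale at the other primes. The second lemma shows that this side effect is harmless on average. Given $U$, write
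$$\HH(x)=H(U\bmod G(x)),\qquad\Delta_C(x)=\HH(x)-\HH(x+\ell e_C),$$
where $e_C$ has coordinates $e_p$ on $C$ and $0$ elsewhere. Let $\Av$ denote the average over $0\leq i<T$ and $0\leq j\leq L-\ell$.

\begin{lemma}\label{stable}
Fix $\ell$, a class $C$, and $w\in\Z^{\cP}$ vanishing on $C$. As $T,L\to\infty$ we have, uniformly in $U$,
$$\Av\big|\Delta_C(x(i,j)+w)-\Delta_C(x(i,j))\big|\to0.$$
\end{lemma}
\begin{proof}
Let $\mathbf{1}_p$ be the standard basis vectors of $\Z^{\cP}$. For distinct $p,p'$ put
$$\delta_p(x)=\HH(x)-\HH(x+\mathbf{1}_p),\qquad m_{pp'}(x)=\delta_p(x+\mathbf{1}_{p'})-\delta_p(x).$$
The number $\delta_p(x)$ is the conditional entropy of one $p$-adic digit of $U$, and increasing $x_{p'}$ weakens the conditioning. Hence $0\leq\delta_p\leq\log p$ and $m_{pp'}=m_{p'p}\geq0$.

Call $m_{pp'}$ \emph{negligible} if $\Av m_{pp'}(x(i,j)+w')\to0$ uniformly in $U$, for each fixed $w'\in\Z^{\cP}$. The difference in the statement is a fixed signed sum of translates of functions $m_{pp'}$ with $p\in C$ and $p'\notin C$. So it suffices to show that $m_{pp'}$ is negligible whenever $\tau_p<\tau_{p'}$.

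We induct over the classes in increasing order of $\tau_p$. Let $C'$ be the class of $p$, and put $v=x(i_{C'},j_{C'})$. This vector vanishes on $C'$, is positive on later classes, and is negative on earlier classes. Since $\delta_p$ is bounded, telescoping gives
$$\Av\big(\delta_p(x(i,j)+w'+v)-\delta_p(x(i,j)+w')\big)\to0.$$
Move from $0$ to $v$ by unit steps, beginning with $+\mathbf{1}_{p'}$, each coordinate moving monotonically. A step in an earlier class contributes minus a translate of some $m_{p''p}$ with $\tau_{p''}<\tau_p$, which is negligible by induction. Every other step contributes a non-negative term. So each of those terms has average tending to $0$, and the first of them is $m_{pp'}(x(i,j)+w')$.
\end{proof}

\subsection{Proof of Proposition \ref{compare}}
\emph{Step 1: a reduction.} Let $\mathcal{S}=(\lfloor U\rfloor,\,U\bmod b^{-L}\Z)$. Given $\mathcal{S}$, the variable $U$ is a constant plus an element of $b^{-L}\Z\cap[0,1)$. Given $U+\rho^iB_L$, there are $e^{O(T)}$ possible values of $\mathcal{S}$. Hence
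\begin{align*}
H(U+\rho^iB_L)&\geq H(\mathcal{S})+H(U+\rho^iB_L\mid\mathcal{S})-O(T),\\
H(U+N_L)&\leq H(\mathcal{S})+L\log b+\log2,
\end{align*}
while $H(U)=H(\mathcal{S})+H(U\mid\mathcal{S})$. It is therefore enough to prove, for $U$ with values in $b^{-L}\Z\cap[0,1)$, that
\begin{equation}\label{reduced}
\frac1T\sum_{i<T}H(U+\rho^iB_L)\geq\alpha L\log b+(1-\alpha)H(U)-O(\epsilon L).
\end{equation}
We take $\ell$ large in terms of $\epsilon$, then $T$ large, and finally $L$ large.

\emph{Step 2: the chain rule.} Fix an ordering of the classes. For a class $C$, let $F$ be the union of the classes preceding it, and let $\beta=\beta(F,C)$. Let $B$ be a copy of $B_\ell$ independent of $U$. For $(i,j)\in\Z^2$ and $\gamma=\rho^i\lambda^j$ put
$$\Theta_C(i,j)=H\big((U+\gamma B)\bmod\gamma R_C\ \big|\ U\bmod\gamma\lambda^\ell R,\ U\bmod\gamma R_F,\ B\bmod R_F\big).$$
This lies in $[0,\ell\log b]$. Write $Y_i=U+\rho^iB_L$. Telescoping, then $(*)$, and then the chain rule over the classes give
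\begin{align}
H(Y_i)&\geq\frac1\ell\sum_{j=0}^{L-\ell}H(Y_i\bmod\gamma R\mid Y_i\bmod\gamma\lambda^\ell R)\nonumber\\
&\geq\frac1\ell\sum_{j=0}^{L-\ell}H((U+\gamma B)\bmod\gamma R\mid U\bmod\gamma\lambda^\ell R)
\geq\frac1\ell\sum_{j=0}^{L-\ell}\sum_C\Theta_C(i,j).\label{chain}
\end{align}

\emph{Step 3: averaging over rotations.} Fix $C$, and let $K$ be as in Lemma \ref{hash}. For $0\leq k<K$, replacing $(i,j)$ by $(i+ki_C,j+kj_C)$ multiplies $\gamma$ by $u_C^k$. This does not change $x(i,j)$ on $C$, and changes its other coordinates by at most some integer $J$ depending on $\ell$. Let $w$ be $0$ on $C$ and $-J$ elsewhere. Then for all these $k$, the conditioning on $U$ in the definition of $\Theta_C$ is weaker than conditioning on
$$U\bmod G(x(i,j)+w+\ell e_C).$$
Impose this stronger conditioning, together with $B\bmod R_F$. Now $U\bmod\gamma R_C$ lies in a known coset of $\gamma\lambda^\ell R_C/\gamma R_C$, and its conditional entropy is $\Delta_C(x(i,j)+w)$. Division by $\gamma\lambda^\ell$ identifies this group with $\Z/b_C^\ell\Z$, and sends $\gamma u_C^kB$ to $u_C^kZ$, with $Z$ as in Lemma \ref{frost}. For large $\ell$, Lemmas \ref{hash} and \ref{frost} give
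$$\frac1K\sum_{k<K}\Theta_C(i+ki_C,j+kj_C)\geq\beta\ell\log b_C+(1-\beta)\Delta_C(x(i,j)+w)-\epsilon\ell.$$
Apply $\Av$. Bounded shifts of $(i,j)$ have a vanishing effect as $T,L\to\infty$, and Lemma \ref{stable} removes $w$. So for large $T$ and $L$,
\begin{equation}\label{class}
\Av\Theta_C\geq\beta\ell\log b_C+(1-\beta)\Av\Delta_C(x(i,j))-2\epsilon\ell.
\end{equation}

\emph{Step 4: averaging over orderings.} The right side of \eqref{class} depends on the ordering only through $\beta$. Consider the polytope
$$\Big\{(y_C)_C:0\leq y_C\leq\log b_C,\ \sum_Cy_C=h\Big\},$$
which contains $(\alpha\log b_C)_C$. At a vertex, at most one coordinate lies strictly between its bounds. Order the classes with the full coordinates first and the zero coordinates last. By Lemma \ref{proj}, the vertex equals $(\beta(F,C)\log b_C)_C$ for that ordering. Hence there is a random ordering for which $\beta(F,C)$ has mean $\alpha$ for every $C$.

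By Lemma \ref{stable}, $\sum_C\Av\Delta_C(x(i,j))$ is within $\epsilon\ell$ of the average of $\HH(x(i,j))-\HH(x(i,j+\ell))$. Our assumption on $U$ gives $\HH(x(0,0))=H(U)$ and $\HH(x(0,L))=0$. As $\HH$ is Lipschitz, for each $i<T$ we have
$$\frac1\ell\sum_{j=0}^{L-\ell}\big(\HH(x(i,j))-\HH(x(i,j+\ell))\big)=H(U)+O(T+\ell).$$
Average \eqref{chain} over $i$, insert \eqref{class}, and take the mean over the random ordering. This proves \eqref{reduced}, and hence Proposition \ref{compare}.\qed

\subsection{Applying the subspace theorem}
We use the rational case of \cite[Theorem 2]{Eve}, which Evertse derived from the subspace theorem of Schmidt and Schlickewei.

\begin{thm}[Evertse]\label{evertse}
Fix a finite set of primes, and let $[x]$ be the largest divisor of a non-zero integer $x$ that is coprime to all of them. For every $k\geq1$ and $\epsilon>0$ there is $c>0$ with the following property. If $x_1,\ldots,x_k$ are integers with no vanishing non-empty subsum, then
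$$|x_1+\cdots+x_k|\prod_{m=1}^k[x_m]\geq c\max_m|x_m|^{1-\epsilon}.$$
\end{thm}

Put $h^*=\max\{h,\log(1/\lambda)\}$.

\begin{prop}\label{model}
For every $\epsilon>0$ there are $k,T\in\N$ such that the following holds for all large $L$. Put $\Lambda=\lambda^L\rho^T$, and let $B^{(m)}$ be independent copies of $B_L$. For some $i_0,\ldots,i_{k-1}\in\{0,\ldots,T-1\}$, the sum
$$S=\sum_{m=0}^{k-1}\Lambda^m\rho^{i_m}B^{(m)}$$
takes at least $e^{(h-\epsilon)kL}$ values whose mutual distances are at least $e^{-(h^*+\epsilon)kL}$.
\end{prop}
\begin{proof}
It suffices to prove this for small $\epsilon$, with $O(\epsilon)$ in place of $\epsilon$. Take $T$ from Proposition \ref{compare}. Let $\K\subset\{0,\ldots,k-1\}$ contain each element independently with probability $\alpha$. Call $\K$ \emph{regular} if
$$\big|\#(\K\cap[m,k))-\alpha(k-m)\big|\leq\epsilon k\qquad\text{for all }0\leq m<k.$$
By Hoeffding's inequality we can fix $k$ so that $\K$ is regular with probability at least $1-\epsilon$. For a fixed set $\K$ put $S_\K=\sum_{m\in\K}\Lambda^mN^{(m)}$, where the $N^{(m)}$ are independent copies of $N_L$. Let
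$$r=1\big/\big\lceil\exp\big(kL(h^*+3\epsilon\log b)\big)\big\rceil.$$

\emph{If $\K$ is regular, distinct values of $S_\K$ differ by at least $r$.} A non-zero difference has the form $y=\sum_{m\in\K'}\Lambda^mz_mb^{-L}$, with $\K'\subset\K$ and integers $|z_m|<b^L$. Taking $\K'$ minimal, we may assume that no subsum vanishes. Let $m_0=\min\K'$, and let $Q_0=b^{kL}D^{kT}$, where $D$ is the denominator of $\rho$. The numbers $x_m=Q_0\Lambda^mz_mb^{-L}$ are integers with $|x_m|\leq Q_0$. With respect to the primes occurring in $\lambda$ or $\rho$, they satisfy $[x_m]\leq|z_m|$. Theorem \ref{evertse} gives
$$|y|\geq\frac{c\,|x_{m_0}|}{Q_0^{1+\epsilon}\prod_{m\in\K'}|z_m|}\geq c\,Q_0^{-\epsilon}\Lambda^{m_0}b^{-L\#\K'}.$$
Since $\#\K'\leq\alpha(k-m_0)+\epsilon k$, we get
$$-\log|y|\leq L\big(m_0\log(1/\lambda)+(k-m_0)h+2\epsilon k\log b\big)+O_{k,T,\epsilon}(1).$$
For large $L$ this implies $|y|\geq r$.

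\emph{The entropy of $S_\K$.} Suppose that we know $S_\K$ and its terms of index greater than $m$, where $m\in\K$. For $m'<m$ and $p\in\cP$, and $L$ large, we have $v_p(\Lambda^{m'-m}N^{(m')})\geq-O(T)$. So the integer $b^LN^{(m)}\in[0,b^L)$ is known modulo $p^{Le_p-O(T)}$ for each $p$, which leaves $e^{O(T)}$ possibilities. Working downwards in $m$ we find
$$H(S_\K)\geq\#\K\cdot(L\log b-O(T)).$$

\emph{Replacement.} Let $Q$ be a common denominator of $r$ and of all values of the sums $S$ and $S_\K$, over all choices of $(i_m)$ and $\K$. Let $E$ be uniform on $Q^{-1}\Z\cap[0,r)$ and independent of everything else. As in Lindeberg's method, we replace the terms of $E+S$ one at a time. For the $m$th term we apply Proposition \ref{compare} with $U$ equal to $\Lambda^{-m}$ times the sum of all the other terms, including $E$. This $U$ does not depend on $i_m$. After $k$ steps,
$$\frac1{T^k}\sum_{i_0,\ldots,i_{k-1}}H(E+S)\geq\E_\K H(E+S_\K)-\epsilon kL.$$
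We always have $H(E+S_\K)\geq H(E)$. For regular $\K$, the separation proved above gives $H(E+S_\K)=H(E)+H(S_\K)$. So for some choice of $(i_m)$,
$$H(E+S)\geq H(E)+kL(h-O(\epsilon)).$$
On the other hand, $H(E+S)\leq H(\lfloor S/r\rfloor)+H(E)+\log2$. Thus the values of $S$ meet at least $e^{kL(h-O(\epsilon))}$ intervals $[nr,(n+1)r)$. Choose a value in every second one of these intervals.
\end{proof}

\subsection{Conclusion of the proof}\label{conclusion}
\begin{proof}[Proof of Theorem \ref{spacing}]
Fix a small $\epsilon>0$. Choose large even integers $n_i$, with sum $\kappa$, such that $n_i/\kappa$ is close to $p_i$. Let $\mathcal{A}\subset\D^\kappa$ consist of the words containing each letter $i$ exactly $n_i$ times. These words have a common rational ratio $\lambda\in(0,1)$. By Stirling's formula we can arrange that
$$|\log\#\mathcal{A}-\kappa\h|\leq\kappa\epsilon,\qquad|\log(1/\lambda)-\kappa\chi|\leq\kappa\epsilon.$$
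Choose $M\in\N$ such that $A=\{M\phi_J(0):J\in\mathcal{A}\}$ lies in $\Z$. Since there are no exact overlaps, $\#A=\#\mathcal{A}$ and the sums $\sum_{j\leq n}a_j\lambda^j$ are distinct. Since $\Phi$ is incommensurable, there is a letter $g$ such that $\rho=r_g^2$ is multiplicatively independent of $\lambda$.

Apply Proposition \ref{model} to these data. Given a large $n$, take the largest $L$ with $k(\kappa L+2T)\leq n$. Consider the words $I=I_0I_1\cdots I_{k-1}g\cdots g$ of length $n$, where
$$I_m=g^{2i_m}J_{m,1}\cdots J_{m,L}\,g^{2(T-i_m)},\qquad J_{m,j}\in\mathcal{A}.$$
They all have the same ratio, of absolute value $e^{-(\chi+O(\epsilon))n}$. Up to a common translation, the points $\phi_I(0)$ are the values of $S/(M\lambda)$. So at least $e^{(\h-O(\epsilon))n}$ of these points have mutual distances at least $e^{-(\max\{\h,\chi\}+O(\epsilon))n}$. Here the implied constants are absolute once $n$ is large. Let $\epsilon\to0$ slowly as $n\to\infty$, and discard any surplus words.
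\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{equiv}}\label{proof2}
We first restate Theorem \ref{spacing} as a bound at all scales. Put $\sigma=\min\{1,\h/\chi\}$.

\begin{lemma}\label{allscales}
There are sets $\W_n'\subset\D^n$ satisfying statement 1 of Theorem \ref{spacing} with the following property. For every interval of length $y$, the proportion of $I\in\W_n'$ with $\phi_I(0)$ in that interval is at most $e^{o(n)}(y^\sigma+e^{-\h n})$.
\end{lemma}
\begin{proof}
If $\h\geq\chi$, take $\W_n'=\W_n$. Otherwise let $m=\lfloor\sqrt n\rfloor$. Let $\W_n'$ consist of the concatenations of $\lfloor n/m\rfloor$ words from $\W_m$, followed by a fixed word making up the length. Let $r$ be the common ratio of $\W_m$, and suppose that $j\leq n/m$ and $|r|^j\geq y$. Given the first $j-1$ words, landing in the interval confines the image of $0$ under the $j$th word to an interval of length $O(|r|)$. This leaves $e^{o(m)}$ of the $e^{\h m+o(m)}$ choices. Multiplying over all such $j$ gives the bound.
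\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For every $n$, the defining balls with $|I|\geq n$ cover $W(\Psi,z)$. This gives the upper bound.

For the lower bound put $a=\liminf_n(-\log\theta(n))/n\in[0,\infty]$. If $a=\infty$, then $s(\Psi)=0$ and we are done. Otherwise the root test shows that $s=s(\Psi)$ is the positive solution of $\sum_i|r_i|^{ts}e^{-as}=1$. Apply Lemma \ref{allscales} with $p_i=|r_i|^{ts}e^{-as}$, for which $\h=s(t\chi+a)$. Fix $M>\max\{\h,t\chi+a\}$ and put $d=\h/M$, so that $d<\sigma$. We can make $d$ arbitrarily close to $\min\{1,s\}$, so it suffices to prove $\dim_H(W(\Psi,z))\geq d$.

Let $(z_j)\in\D^\N$ be a coding of $z$, so that $z\in X_{z_1\cdots z_q}$ for all $q$. A \emph{stage of size $m$} is a word $Iz_1\cdots z_q$ with $I\in\W_m'$, where $q$ is the least integer for which the ratio of this word has absolute value at most $e^{-Mm}$. The integer $q$ depends only on $m$. Since $M>\chi$, for large $m$ the ratio has absolute value $\asymp e^{-Mm}$. The length of the stage is at most $Cm$ for a constant $C$.

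Fix a small $\delta>0$. We choose sizes $m_k\to\infty$, and write $l_k$ for the total length of the first $k$ stages. We require that $m_k=O(l_{k-1})$ for $k\geq2$, and that for infinitely many $k$,
\begin{equation}\label{special}
l_{k-1}\leq\delta m_k\quad\text{and}\quad\theta(n)\geq e^{-(a+\delta)n},\quad\text{where }n=l_{k-1}+m_k.
\end{equation}
To arrange this, pick a very large $n$ with $\theta(n)\geq e^{-(a+\delta)n}$. Keep taking $m_k=l_{k-1}$ until the total length lies in $[\delta n/(2C+2),\,\delta n/2]$. Then take $m_k=n-l_{k-1}$, and repeat.

Choose $I_k\in\W_{m_k}'$ independently and uniformly. Let $x\in X$ be the point coded by the concatenation of the corresponding stages, and let $\mu$ be its law.

Suppose that $k$ is large and satisfies \eqref{special}. Let $J$ consist of the first $k-1$ stages followed by $I_k$. Both $x$ and $\phi_J(z)$ lie in the cylinder given by the first $k$ stages. Hence
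$$|x-\phi_J(z)|=O(e^{-Mm_k}),\qquad\text{while}\qquad\Psi(J)\geq e^{-(t\chi+a+O(\delta))m_k}.$$
If $\delta$ is small enough, it follows that $x\in W(\Psi,z)$.

It remains to bound $\mu$ on intervals. Let $\varrho_k$ be the absolute ratio of the first $k$ stages, with $\varrho_0=1$. Take an interval of length $y\in[\varrho_k,\varrho_{k-1})$, and for $j\leq k$ put $y_j=\max\{y,\varrho_j\}/\varrho_{j-1}$. Then $\prod_jy_j=y$, $y_j\leq1$ and $e^{-Mm_j}=O(y_j)$. Given $I_1,\ldots,I_{j-1}$, the point $x$ can lie in our interval only if $\phi_{I_j}(0)$ lies in a certain interval of length $O(y_j)$. By Lemma \ref{allscales} this has probability at most
$$e^{o(m_j)}(y_j^\sigma+e^{-\h m_j})\leq e^{o(m_j)}y_j^d.$$
We also have $\sum_{j\leq k}m_j=O(l_{k-1})=O(\log(1/y))$. So the interval has $\mu$ measure at most $y^{d-o(1)}$ as $y\to0$. The mass distribution principle completes the proof.
\end{proof}

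\begin{proof}[Proof of Corollary \ref{equiv}]
Suppose that there is no exact overlap. Since $\dim_S(X)/\dim_H(X)\geq1$, Theorem \ref{main} applies to the functions in statement 2. The divergence condition gives $s(\Psi)\geq\dim_H(X)$, and so $W(\Psi,z)$ has full dimension in $X$.

Conversely, suppose that there is an exact overlap. The proof of \cite[Theorem 6.1]{Bak} shows that for $\theta\equiv1$ the sum diverges, while $\dim_H(W(\Psi,z))<\dim_H(X)$ for every $z$.
\end{proof}

\section{The commensurable case and further directions}\label{further}
Our method needs two independent ratios, because Proposition \ref{compare} is false for $\rho=\lambda$. To see this, take $\lambda=1/5$ and $A=\{0,1\}$, and let $U$ be a copy of $B_L$. The left side of \eqref{key} is $\frac32L\log2+O(T)$. The right side is at least $(2-\alpha)L\log2-\epsilon L$, and $\alpha<1/2$. We end with three questions.
\begin{enumerate}
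\item Does Theorem \ref{spacing} hold for commensurable rational systems, such as $\{\lambda x,\lambda x+1\}$ with $\lambda\in(1/2,1)$ an arbitrary rational?
\item Does Theorem \ref{main} extend to algebraic parameters? Theorem \ref{evertse} holds over number fields, but Lemma \ref{hash} uses the fact that the powers of a rational $p$-adic unit other than $\pm1$ fill a subgroup of bounded index.
\item In Theorem \ref{main}, does $W(\Psi,z)$ have positive Lebesgue measure when $s(\Psi)>1$?
\end{enumerate}

\end{document}
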